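\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[Cluster transformations determine all handlebody curve counts]{Skein valued cluster transformations determine the curve count of every handlebody filling of a cubic planar graph Legendrian}
\author{Claude}
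\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharitzer and Shende showed that the skein-valued mirrors of cubic planar graph Legendrians are related by cluster transformations. They used this to solve the mirror equations for fillings reached from the necklace graph by a composable sequence of mutations. We solve the equations for every graph, every handlebody, and every area class. There is at most one solution, even in the completion where curve counts are defined, and in genus $g$ it is a product of at most $3g$ skein dilogarithms.

We also classify the cases in which a solution exists. They are indexed by certain trivalent trees, of which mutations of the necklace reach only the caterpillars. In particular, the Lagrangian handlebody fillings of a given graph Legendrian belong to an explicit finite list of topological types.
\end{abstract}

\maketitle

\section{Introduction}

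Let $\Gamma \subset S^2$ be a connected cubic graph with $g+3$ faces, and let $\Lambda_\Gamma \subset S^5$ be the genus $g$ Legendrian surface of Treumann and Zaslow \cite{TZ}. A Lagrangian filling $L \subset \C^3$ has an area class $\lambda \in H^1(L,\R)$ and a skein-valued count of holomorphic curves $\Psi_L = 1 + \cdots$ in the sense of \cite{SOB, bare}. By \cite{SS1}, each face $F$ gives an explicit operator annihilating this count:
\begin{equation}\label{face equations}
\bA_F(\Gamma)\, \Psi_L = 0.
\end{equation}
Suppose $\Gamma'$ is obtained by flipping an edge $e$ of $\Gamma$. Scharitzer and Shende \cite{SS2} proved geometrically, and Hu, Schrader and Zaslow \cite{HSZ} algebraically, that the operators are conjugate under a skein dilogarithm:
\begin{equation}\label{cluster}
\bA_F(\Gamma)\, \bE(e) = \bE(e)\, \bA_F(\Gamma').
\end{equation}

Both articles use \eqref{cluster} to solve \eqref{face equations} by mutating from the necklace graph, as Schrader, Shen and Zaslow \cite{SSZ} had done in the $U(1)$ skein. The resulting theorem \cite[Theorem 8.12]{SS2} has two restrictions. One must be given a sequence of mutations, each positive for $\lambda$, which carries the standard filling of the necklace to $L$. Also, uniqueness is proved only among series with finitely many links in each homology class. As is pointed out in \cite[Section 8.1]{SS2}, curve counts were not known to be of this kind.

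\vspace{2mm}
Here we remove both restrictions. We show that for \emph{every} $\Gamma$ and \emph{every} Lagrangian filling $L$ which is a handlebody,
\begin{equation}\label{main formula}
L = L_T \qquad \text{and} \qquad \Psi_L = \bE(k_1)^{\pm 1} \cdots \bE(k_N)^{\pm 1} \cdot 1, \qquad N \le 3g.
\end{equation}
The precise statements are Theorem \ref{main theorem} and Corollary \ref{curve counts}. In the formula, $T$ is a trivalent tree whose leaves are the faces of $\Gamma$. It is \emph{adapted}, meaning that each trivalent vertex of $T$ is the median of three faces which meet at a vertex of $\Gamma$. To such a tree we associate a handlebody $L_T$ bounded by $\Lambda_\Gamma$, an open simplicial cone $\sigma_T \subset H^1(L_T,\R)$, and simple closed curves $k_i \subset \Lambda_\Gamma$, all by an explicit algorithm.

The area class must lie in the closure of $\sigma_T$. Conversely, each adapted tree gives a solution of \eqref{face equations} for all $\lambda \in \sigma_T$. Thus we obtain a complete list of the solutions. Of the infinitely many handlebodies bounded by $\Lambda_\Gamma$ when $g \ge 1$, at most $(2g+1)!!$ can be Lagrangian fillings. It also follows that \eqref{cluster} passes from the operators to the curve counts themselves (Corollary \ref{counts transform}), and that the Ooguri--Vafa integrality predicted in \cite{TZ, SSZ} holds for every filling with the homology of a handlebody (Corollary \ref{integrality}).

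\vspace{2mm}
These results cannot be obtained by searching harder for mutations from the necklace. Mutation does not change $T$, and the trees adapted to the necklace are all caterpillars. The cube already has an adapted tree which is not one (Section \ref{sec: examples}).

We proceed instead by induction on the genus. Consecutive edges of a face with at least three sides give curves meeting once, so they cannot both be null-homologous in $L$. One of them can therefore be flipped, and so the face can be shrunk to a bigon. The equation of a bigon says that its curve behaves like the boundary of a disk, which lets us compress the surface and continue. The tree records where the bigons were.

\begin{remark}
Our only input from holomorphic curve theory is equation \eqref{face equations}, so the statements about Lagrangians rest on \cite{SS1} and its foundations \cite{SOB, bare}; see also \cite{Parker} for orientations. We do not construct Lagrangians realizing the $L_T$. We also do not address the hypothesis of a perfect cobordism, under which \cite{SS2} proves \eqref{cluster} for other Legendrians.
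\end{remark}

\begin{remark}
Work subsequent to \cite{SS2, HSZ} has established identities among skein dilogarithms \cite{Hu, Nakamura, Scharitzer}, a wall crossing formula \cite{ELPS}, and mirror curves for toric strips \cite{HS}. We know of no earlier solution of \eqref{face equations} for all handlebodies, even in the $U(1)$ skein.

Several of our ingredients are borrowed. Inserting a bigon is a Legendrian surgery of \cite{CZ}, and flips and surgeries are used to compute augmentation numbers in \cite{RS}. Lemma \ref{meridian} is a first order version of an argument of Gilmer and Zhong \cite{GZ}. The trees were suggested by the description of the classical mirror by cross ratios \cite{TZ}, together with the fact that configurations of points on a line tropicalize to trees \cite{SpSt}.
\end{remark}

\section{The face equations}

\subsection{Skeins and completions}

For an oriented $3$-manifold $L$, let $Sk(L)$ be the span over $\Q[a^{\pm1}, z^{\pm1}]$ of framed oriented links, modulo the HOMFLYPT relations. These say that $K_+ - K_- = zK_0$, that a positive kink is multiplication by $a$, and that $\bigcirc = (a-a^{-1})/z$. Define $q^{1/2} = 1 + z/2 + \cdots \in \Q[[z]]$ by $z = q^{1/2} - q^{-1/2}$, and put $\{n\} = q^{n/2} - q^{-n/2}$. The linking skein $Lk(L)$ is defined by $K_\pm = q^{\pm 1/2} K_0$ and $\bigcirc = 1$; it is a specialization at $a = q^{1/2}$.

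Throughout, $L$ is a \emph{homology handlebody}. This means that $L$ is compact and connected, its boundary is a connected surface $\Sigma$ of genus $g$, and
$$h : H_1(\Sigma) \to H := H_1(L)$$
is onto. By duality, $H \cong \Z^g$, $H_2(L) = 0$, and $\ker h$ is Lagrangian. We regard two fillings as equal if they are diffeomorphic relative to $\Sigma$.

As in \cite{HSZ}, we orient $L$ by a collar $\Sigma \times [0,1]$ with $\partial L = \Sigma \times 0$. Thus in diagrams on $\Sigma$, deeper strands are drawn on top. In a product, the right factor is the deeper one. Curves on $\Sigma$ carry the blackboard framing.

The skein is graded by $H$. Let $Sk^\circ_\beta \subset Sk_\beta$ be the $\Q[a^{\pm1}, z]$-span of the links of class $\beta$, and let
$$\overline{Sk}_\beta = \varprojlim_n \, Sk_\beta / z^n Sk^\circ_\beta.$$
Any sum $\sum_{n \ge n_0} z^n \Psi_n$ with $\Psi_n \in Sk^\circ_\beta$ converges here. In particular this applies to the sum over all Euler characteristics which defines a curve count, however complicated the links become.

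Now fix a translation invariant total order on $H$. We write $\widehat{Sk}(L)$ for the module of series $\sum_\beta \Psi_\beta$ with $\Psi_\beta \in \overline{Sk}_\beta$ and well ordered support. Such a series is \emph{monic} if it has the form $1 + \sum_{\beta > 0} \Psi_\beta$, where $1$ is the empty link. Skeins of tangles with fixed endpoints are graded by an $H$-torsor, and we complete them in the same way.

The usual completion along $\lambda \in H^1(L,\R)$ allows finitely many $\beta$ below each value of $\lambda$. Choose any order refining $\lambda$, so that $\lambda(\beta) > 0$ implies $\beta > 0$. Then the usual completion is contained in $\widehat{Sk}(L)$, and a curve count with area class $\lambda$ is monic. Working with orders spares us any genericity assumption on $\lambda$.

\subsection{Face operators}

Our cubic graphs $\Gamma \subset S^2$ are connected, and may have loops and multiple edges. In genus $g$ there are $2g+2$ vertices, $3g+3$ edges and $g+3$ faces. The surface $\Sigma = \Lambda_\Gamma$ is the double cover $\pi: \Sigma \to S^2$ branched at the vertices, with the pulled back orientation. Over a face $F$ lie two sheets $F^\pm$, and $F^+$ is glued to $G^-$ across an edge between $F$ and $G$. An edge $e$ which is not a loop lifts to a simple closed curve $[e]$, oriented as the boundary of the $+$ sheets. We write $h(e)$ for $h([e])$.

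Fix a point $p_F \in F$, with lifts $p_F^\pm$. Suppose $F$ has $r$ sides. Index its corners $v_j$ counterclockwise and $r$-periodically by $j \in \Z$, and let $e_j$ be the edge from $v_j$ to $v_{j+1}$. Consider the path which leaves $p_F$ in the direction of $v_0$, turns around $p_F$ through $j$ corners, and then runs to $v_j$. Its preimage is an arc $l_j$ from $p_F^+$ to $p_F^-$. We view it as a framed tangle in the collar, with ends on $\Sigma \times 0$. A full turn produces a positive kink at each end, so
$$l_{j+r} = a^2\, l_j.$$

\begin{definition}
A system of \emph{weights} on $\Gamma$ assigns to each edge a signed monomial $\xi(e) \in \pm a^{\Z}$, so that the product around each face is $a^{-2}$. Define $\kappa_j$ by $\kappa_0 = 1$ and $\kappa_{j+1} = \xi(e_j) \kappa_j$. Then $\kappa_j l_j$ is $r$-periodic, and we set
$$\bA_F(\Gamma) = \sum_{j \in \Z/r} \kappa_j\, l_j.$$
The \emph{face equations} are $\bA_F(\Gamma) \Psi = 0$ for all faces $F$. A \emph{solution} is a monic $\Psi \in \widehat{Sk}(L)$ satisfying them.
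\end{definition}

Changing the initial corner, and with it the framing at the endpoints, changes $\bA_F$ only by a unit. We ignore such units.

One can close up all the arcs by a capping path which returns along the clockwise side of $l_0$, beneath everything else. Then $l_0$ becomes an unknot with one negative crossing. For $0<j<r$, the arc $l_j$ becomes the curve $\ell_j$ lying over a chord from $v_0$ to $v_j$; in particular $\ell_1 = [e_0]$. So $\bA_F$ becomes
\begin{equation}\label{capped}
a^{-1} \bigcirc + \sum_{j=1}^{r-1} \xi(e_0) \cdots \xi(e_{j-1})\, \ell_j.
\end{equation}

Lagrangian fillings are understood as in \cite{SS1}: they have vanishing Maslov class and carry a brane structure.

\begin{theorem}[{\cite[Lemma 3.4, Theorem 7.1]{SS1}}]\label{input}
Let $L \subset \C^3$ be a Lagrangian filling of $\Lambda_\Gamma$ which is a homology handlebody. Then $\Psi_L$ satisfies the face equations for some weights.
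\end{theorem}

Let us compare conventions. The cited theorem is stated in a skein twisted by framing and sign lines, where the capped operator is \eqref{capped} without the factors $\xi$. Since $H_1(L, \Sigma) = 0$, the lines are homologous to chains on $\Sigma$. Moving them there untwists the skein, as in \cite[Section 2]{SS1}, and multiplies each $[e]$ by a signed monomial. This monomial is our $\xi(e)$. The condition on products around faces expresses that the same formula holds at every initial corner. The equation holds before capping, with one term for each corner; see the footnote to \cite[Lemma 3.4]{SS1} and the proof of \cite[Proposition A.5]{SS2}.

A character $\chi: H \to \pm a^\Z$ acts on weights by $\xi(e) \mapsto \chi(h(e))\xi(e)$, and on $\widehat{Sk}(L)$ by $\Psi_\beta \mapsto \chi(\beta) \Psi_\beta$. We call this \emph{rescaling}. It carries solutions to solutions.

\section{Flips and the skein dilogarithm}

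In this section we recall \eqref{cluster}. We include a short proof, because we need the exact weights and signs, and because we must allow degenerate graphs.

Let $P_n$ be Morton's power sums in the skein of the annulus, so $P_1$ is the oriented core. Let $l$ be an embedded arc crossing the annulus from the left of the core to the right. Write $t^n l$ for the embedded arc with the same ends and $n$ additional turns along the core. By \cite[Theorem 4.2]{Morton},
\begin{equation}\label{morton}
P_n\, l - l\, P_n = \{n\}\, t^n l.
\end{equation}
For an arc crossing from right to left the sign is reversed, as one sees by turning the thickened annulus over about its core.

For an oriented simple closed curve $k$ and a signed monomial $u$, the skein dilogarithm of \cite{unknot, SS2, HSZ} is, in our normalization,
$$\bE(k, u) = \exp \Big( \sum_{n \ge 1} \frac{(-1)^{n-1} u^n}{n \{n\}} P_n(k) \Big).$$
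If $h(k) > 0$, it acts invertibly on $\widehat{Sk}(L)$ and on the completed skeins of tangles, and it preserves monic series. Exponentiating \eqref{morton} gives
\begin{equation}\label{conjugation}
\bE\, l\, \bE^{-1} = (1 + ut)^{\pm 1}\, l,
\end{equation}
with the sign $+$ when $l$ crosses from left to right.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9, thick]
\begin{scope}[xshift=-5cm]
\draw (-0.6,0)--(0.6,0);
\draw (0.6,0)--(-1.4,1); \draw (0.6,0)--(1.4,1);
\draw (-0.6,0)--(-1.4,-1); \draw (-0.6,0)--(1.4,-1);
\fill (-0.6,0) circle (2pt); \fill (0.6,0) circle (2pt);
\node at (0,-1.6) {negative};
\end{scope}
\draw (-0.6,0)--(0.6,0);
\draw (-1.4,1)--(-0.6,0)--(-1.4,-1); \draw (1.4,1)--(0.6,0)--(1.4,-1);
\fill (-0.6,0) circle (2pt); \fill (0.6,0) circle (2pt);
\node at (0,0.22) {$e$}; \node at (-0.95,0) {$v$}; \node at (1,0.05) {$v'$};
\node at (0,0.9) {$N$}; \node at (0,-0.8) {$S$};
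\node at (-1.7,0) {$W$}; \node at (1.7,0) {$E$};
\node at (0,-1.6) {$\Gamma$};
\begin{scope}[xshift=5cm]
\draw (-0.6,0)--(0.6,0);
\draw (-0.6,0)--(-1.4,1); \draw (-0.6,0)--(1.4,1);
\draw (0.6,0)--(-1.4,-1); \draw (0.6,0)--(1.4,-1);
\fill (-0.6,0) circle (2pt); \fill (0.6,0) circle (2pt);
\node at (0,-1.6) {positive};
\end{scope}
\end{tikzpicture}
\caption{The two flips of $\Gamma$ at $e$.}
\label{Fig:flip}
\end{figure}

\begin{definition}
Let $e$ be an edge which is not a loop. The \emph{positive} and \emph{negative flips} at $e$ slide two of the adjacent half-edges along $e$, as in Figure \ref{Fig:flip}. The new weight of $e$ is $\xi(e)^{-1}$. The weight of any other edge is multiplied by $\xi(e)$ once for each of its ends which has been slid.
\end{definition}

The vertices do not move, so the surface $\Sigma$ is unchanged. The curve $[e]$ is also unchanged, but its orientation is reversed. The product of weights along each of the four regions $N, S, W, E$ is preserved, so we again have a system of weights. The two flips are inverse to each other.

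\begin{lemma}[\cite{SS2, HSZ}]\label{flip}
Let $\Gamma'$ be the flip of $\Gamma$ at $e$ with sign $\epsilon = \pm 1$. Put $\bE_e = \bE(\epsilon [e], \xi(e)^\epsilon)^\epsilon$, where $-[e]$ is the reversed curve. Then $\bA_F(\Gamma)\, \bE_e = \bE_e\, \bA_F(\Gamma')$ for every face $F$, as formal series along $\epsilon[e]$.
\end{lemma}
\begin{proof}
The negative case follows from the positive one by exchanging $\Gamma$ and $\Gamma'$. So take $\epsilon = 1$, write $u = \xi(e)$, and work in the annulus over the disk shown in Figure \ref{Fig:flip}. Terms from corners outside this disk are the same for both graphs, and commute with $\bE_e$. We treat the remaining terms one region at a time, so it does not matter whether the regions belong to distinct faces.

Let $l$ be the arc of $N$ through $v$. It crosses $[e]$ from left to right. Up to a common factor, $N$ contributes $(1+ut)l$ to $\bA(\Gamma)$ and $l$ to $\bA(\Gamma')$. Now let $l$ be the arc of $W$ through $v$, which crosses from right to left. The region $W$ contributes $l$ to $\bA(\Gamma)$ and $(1+ut)l$ to $\bA(\Gamma')$. In both cases the required identity is \eqref{conjugation}. Rotating the figure by a half turn gives the same for $S$ and $E$.
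\end{proof}

\section{Bigons}

\subsection{Two lemmas on skeins of handlebodies}

\begin{lemma}\label{leading term}
Let $\Phi \in \widehat{Sk}(L)$ be monic. Then $\bigcirc \Phi \ne 0$. Suppose that $(a^{-1} \bigcirc + u\, m) \Phi = 0$ for an oriented simple closed curve $m \subset \Sigma$ and a signed monomial $u$. Then $h(m) = 0$ and $u = -a^{-1}$. If $L$ is a handlebody, then $m$ bounds a disk in $L$.
\end{lemma}
\begin{proof}
Since $H_2(L) = 0$, the linking skein is free of rank one in each degree, and any link is a generator \cite{Prz-q}. Specialization thus gives maps $\overline{Sk}_\beta \to \Q((z))$ which vanish on no link. In particular $\bigcirc \Phi \ne 0$.

If $h(m) \ne 0$, the lowest term of the equation is a unit times $\bigcirc$ or $m$, which is impossible. So $h(m) = 0$, and the lowest term is $a^{-1}\bigcirc + u\,m = 0$. Now $m$ bounds a surface in $L$ which misses a parallel copy of $m$ in $\Sigma$. Hence $m$ has self-linking zero and equals $1$ in $Lk(L)$. This forces $u = -a^{-1}$. Therefore $m - \bigcirc$ vanishes in $\overline{Sk}_0$, and in particular lies in $z Sk^\circ_0$.

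Suppose $L$ is a handlebody. Its Kauffman bracket skein module $\mathcal{K}$, in the variable $s$, is free over $\Q[s^{\pm1}]$ \cite{Prz-K}. Fix an oriented embedding $L \subset S^3$, and let $w(K)$ be the total writhe of a framed link $K$ there. The assignment $K \mapsto s^{w(K)} \langle K \rangle$ satisfies the HOMFLYPT relations with $z = s^2 - s^{-2}$ and $a = -s^4$. It therefore defines a map $Sk(L) \to \mathcal{K} \otimes \Q(s)$, carrying $zSk^\circ_0$ into $(s^2 - s^{-2})\mathcal{K}$.

At $s=-1$, each representation $\rho: \pi_1(L) \to SL_2(\C)$ gives a functional on $\mathcal{K}$ which sends a knot $K$ to $-\operatorname{tr} \rho(K)$ \cite{Bullock}. We conclude that $\operatorname{tr} \rho(m) = \pm 2$ for all $\rho$. In a Schottky representation of a free group, only the identity has such a trace. So $m$ is null-homotopic, and bounds a disk by Dehn's lemma.
\end{proof}

\begin{lemma}\label{meridian}
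Suppose $m \subset \Sigma$ bounds a disk $D \subset L$, and $\beta \cdot D \ne 0$. Then $m - \bigcirc$ is injective on $\overline{Sk}_\beta$.
\end{lemma}
\begin{proof}
Let $K$ be a link of class $\beta$ transverse to $D$. The unknot $m$ encircles the strands through $D$, with linking signs $\epsilon_j$ summing to $\pm \beta \cdot D$. Free $m$ from these strands one at a time. The skein relation gives
$$(m - \bigcirc) K = z \sum_j \epsilon_j K_j,$$
where in $K_j$ the curve $m$ has been merged with the $j$th strand. After changing crossings between $m$ and the other strands, $K_j$ is $K$ with a kink of sign $\epsilon_j$.

Crossing changes are trivial modulo $zSk^\circ_\beta$. So is replacing $a^{-1}$ by $a$, since $(a - a^{-1})K = z(\bigcirc \sqcup K)$. Thus
$$(m - \bigcirc) K \equiv \pm (\beta \cdot D)\, a z\, K \pmod{z^2 Sk^\circ_\beta},$$
with a sign independent of $K$. So $m - \bigcirc$ maps each $z^n Sk^\circ_\beta / z^{n+1} Sk^\circ_\beta$ isomorphically to the next such quotient. Injectivity on the completion follows.
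\end{proof}

\subsection{The bigon equation as a handle slide}

\begin{lemma}\label{kink}
Let $l_j, l_{j+1}$ be consecutive arcs of a face, with $e_j$ not a loop. Attach a $2$-handle to $\Sigma \times [0,1]$ along $[e_j] \times 1$. In the resulting manifold, $l_j$ is isotopic to $l_{j+1}$ with one negative kink added, by an isotopy crossing the cocore once.
\end{lemma}
\begin{proof}
Rotating the framing at the endpoints affects both arcs equally, so take $j=0$. Together the arcs form a curve parallel to $[e_0]$, so pushing across the handle carries one to the other, up to framing. To find the framing, cap both arcs as in \eqref{capped}. Then $l_0$ is an unknot of writhe $-1$, and $l_1$ is the unknot $[e_0]$, of writhe $0$.
\end{proof}

For a bigon face $B$, let $m$ be the curve of its edge $e_0$, and put
$$\bB = l_0 - a^{-1} l_1.$$
This is the face operator of $B$ when both edges have weight $-a^{-1}$. If $m$ bounds a disk in $L$, then $\bB \cdot 1 = 0$ by Lemma \ref{kink}. The next lemma does not assume that $m$ bounds.

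\begin{lemma}\label{slide}
Suppose $\Phi \in \widehat{Sk}(L)$ satisfies $\bB \Phi = 0$. Let $Y$ be $\Sigma \times [0,1]$ with a $2$-handle attached along $m \times 1$. If $\tau \subset \Sigma \times [0,1]$ is a link, or a tangle with ends on $\Sigma \times 0$, then $\tau \Phi$ depends only on the framed isotopy class of $\tau$ in $Y$. In particular, $m \Phi = \bigcirc \Phi$.
\end{lemma}
\begin{proof}
The complement in $Y$ of a neighborhood of the cocore is a collar of $\Sigma \times 0$. By general position, it is enough to compare two tangles $\tau, \tau'$ which differ by pushing a short arc across the cocore.

Hold this arc fixed, and push the rest of the tangle along the collar into $\Sigma \times [0,\frac12]$. Only the two strands leading to the arc remain behind, and we may arrange that they cross $\Sigma \times \frac12$ at the points $p_B^\pm$. The move is now that of Lemma \ref{kink}, or its inverse. So, after possibly exchanging $\tau$ and $\tau'$, we have $\tau = \upsilon \circ l_0$ and $\tau' = \upsilon \circ a^{-1} l_1$ for a single tangle $\upsilon \subset \Sigma \times [0,\frac12]$. Gluing on $\upsilon$ shifts the grading by a constant and takes tangles to tangles, so it is defined on the completions. Hence $(\tau - \tau')\Phi = \upsilon \circ (\bB\Phi) = 0$.
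\end{proof}

\begin{definition}\label{deletion}
Suppose $g \ge 1$, and let $B$ be a bigon, with neighboring faces $F$ and $G$. The counterclockwise boundary of $F$ runs from a vertex $v$ along an edge $f$, then along an edge of $B$, then along an edge $f'$. Let $U$ be a small disk around the closure of $B$. The \emph{deletion} of $B$ replaces $\Gamma \cap U$ by a single arc, so that $f$ and $f'$ merge into one edge. If both edges of $B$ have weight $-a^{-1}$, the merged edge is given the weight $-a^{-1}\xi(f)\xi(f')$.
\end{definition}

The new surface $\Sigma'$ is obtained from $\Sigma$ by replacing the annulus $\pi^{-1}(U)$, whose core is $m$, with two disks. We call these the \emph{scars}. Note that $[f]$ meets $m$ once. Thus $H_1(\Sigma) = m^\perp \oplus \Z[f]$ and $H_1(\Sigma') = m^\perp / \Z m$.

\section{Reducing the genus}

\begin{definition}
Let $h$ be a homomorphism from $H_1(\Lambda_\Gamma)$ to a totally ordered abelian group. A \emph{move} on $(\Gamma, h)$ is one of the following:
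\begin{enumerate}
\item a flip at a non-loop edge $e$ with $h(e) \ne 0$, whose sign is the sign of $h(e)$;
\item the deletion of a bigon with $h(m) = 0$, after which $h$ is replaced by the induced map $h'$ on $m^\perp/\Z m$.
\end{enumerate}
A \emph{reduction} is a sequence of moves ending at the theta graph. Weights on $\Gamma$ are \emph{normalized} for a reduction if, as they are carried along, the edges of each deleted bigon and of the final theta graph have weight $-a^{-1}$.
\end{definition}

If $h$ is onto $H$ with Lagrangian kernel, then after a deletion $\ker h' = (\ker h) / \Z m$ is again Lagrangian. Since $\ker h \subset m^\perp$, the image $H'$ of $h'$ satisfies
\begin{equation}\label{splitting}
H = H' \oplus \Z\, h(f).
\end{equation}

We wish to follow the face equations through a sequence of moves without changing $L$. Suppose bigons have been deleted in disks $U_1, \ldots, U_j$, with operators $\bB_1, \ldots, \bB_j$ and curves $m_1, \ldots, m_j$. Let $\Gamma'$ and $\Sigma'$ be the current graph and surface. Then $\Sigma'$ minus the scars is a subsurface of $\Sigma$. We may isotope $\Gamma'$, fixing its vertices and the points $p_F$, so that the next move takes place away from the $U_i$. In particular the $U_i$ are disjoint, and all the $\bB_i$, $m_i$ and flip curves lie on $\Sigma$. Put
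$$M_j = \{ \Phi \in \widehat{Sk}(L) : \bB_1 \Phi = \cdots = \bB_j \Phi = 0\}.$$

\begin{lemma}\label{descent}
Let $\tau$ be a link or tangle in $\Sigma' \times [0,1]$, with any ends on $\Sigma' \times 0$ away from the scars. Push it off the scars and regard it as lying over $\Sigma$. For $\Phi \in M_j$, the product $\tau \Phi$ depends only on the class of $\tau$ in the skein of $\Sigma' \times [0,1]$. If $\tau$ is a link, then $\tau\Phi \in M_j$.
\end{lemma}
\begin{proof}
Two choices differ by isotopies away from the scars and by pushing strands across scars. Since $\tau$ misses $\pi^{-1}(U_i) \times [0,1]$, pushing a strand across a scar over $U_i$ is an isotopy once a handle is attached along $m_i \times 1$. So Lemma \ref{slide} applies. Skein relations take place in balls, which can also be moved off the scars. Finally, $\bB_i$ is supported over $U_i$, so it commutes with any link which avoids $\pi^{-1}(U_i) \times [0,1]$.
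\end{proof}

Thus the face equations of $\Gamma'$ make sense on $M_j$. Let $Z(\Gamma') \subset M_j$ be the submodule they cut out.

\begin{proposition}\label{moves}
In this situation, the following hold.
\begin{enumerate}
\item If the move $\Gamma' \to \Gamma''$ is a flip at $e$, then $Z(\Gamma') = \bE_e\, Z(\Gamma'')$.
\item If it deletes a bigon whose edges have weight $-a^{-1}$, then $Z(\Gamma') = Z(\Gamma'')$.
\item If $\Gamma'$ is the theta graph with all weights $-a^{-1}$, then $Z(\Gamma') = M_g$.
\item Suppose $Z(\Gamma')$ contains a monic element. Then $\Gamma'$ has no monogon, and every bigon has $h(m) = 0$ and both weights $-a^{-1}$. If $L$ is a handlebody, then $m$ bounds a disk in $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), the sign of the flip was chosen so that $\bE_e$ is a series along a curve of positive class. By Lemma \ref{descent}, it acts invertibly on $M_j$, and Lemma \ref{flip} for the surface $\Sigma'$ gives $\bA_F(\Gamma') \bE_e \Phi = \bE_e \bA_F(\Gamma'')\Phi$ for $\Phi \in M_j$. The right side vanishes exactly when $\bA_F(\Gamma'')\Phi$ does.

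For (2), the equation of the bigon cuts out $M_{j+1}$ in $M_j$. Along each edge of the bigon, the neighboring face has two terms $\kappa_i(l_i - a^{-1} l_{i+1})$. These cancel on $M_{j+1}$, by Lemmas \ref{kink} and \ref{slide}. All other arcs can be drawn away from $U_{j+1}$, and are the arcs of $\Gamma''$. Their coefficients agree, by the choice of weight on the merged edge.

In (3), the surface $\Sigma'$ is a sphere, so the edge curves bound disks in it. By the argument of Lemma \ref{kink}, the face operators vanish in the skein of $\Sigma' \times [0,1]$.

For (4), cap the equation of the face as in \eqref{capped} and apply Lemma \ref{leading term}.
\end{proof}

\begin{corollary}\label{reduction exists}
If the face equations have a solution, then $(\Gamma, h)$ admits a reduction.
\end{corollary}
\begin{proof}
By Proposition \ref{moves}, after any sequence of moves the weights are defined and $Z$ still contains a monic element. So monogons never occur, and in positive genus any bigon can be deleted. The theta graph is the only graph of genus zero without monogons. It therefore suffices to show that flips can always produce a bigon.

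First, some face $F$ is not adjacent to itself. Equivalently, some vertex of the dual triangulation carries no loop. If there are loops, take an innermost disk bounded by one. If this disk had no interior vertex, its interior edges would be loops bounding smaller disks. So it has an interior vertex, and that vertex carries no loop.

The boundary of $F$ is an embedded cycle. If it has at least three edges, two consecutive ones share exactly one vertex, so their curves have intersection number $\pm 1$. Since $\ker h$ is isotropic, $h$ is nonzero on one of them. Flipping that edge is a move. It removes one side from $F$ and gives $F$ no new neighbors. Repeat until $F$ is a bigon.
\end{proof}

A reduction has $g$ deletions. Surgery on the disjoint curves $m_1, \ldots, m_g$ turns $\Sigma$ into a sphere, so there is a unique handlebody in which they all bound disks.

\begin{proposition}\label{normal form}
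Fix a reduction of $(\Gamma, h)$, with flips at $e_1, \ldots, e_N$ in this order, and put $\bE = \bE_{e_1} \cdots \bE_{e_N}$.
\begin{enumerate}
\item If the weights are normalized, then for every $\Phi \in \widehat{Sk}(L)$,
$$\bA_F(\Gamma)\, \bE\, \Phi = 0 \text{ for all } F \quad \Longleftrightarrow \quad \bB_1 \Phi = \cdots = \bB_g \Phi = 0.$$
\item If $\Psi$ is a solution, then the weights are normalized, and $\Psi = \bE \cdot 1$ in the linking skein.
\item Let $L$ be a handlebody. A solution exists if and only if the weights are normalized and the $m_i$ bound disks in $L$. In this case the only solution is $\bE \cdot 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (1) follows from parts (1)--(3) of Proposition \ref{moves}. Suppose $\Psi$ is a solution. Applying part (4) at each stage shows that the weights are normalized, and that the $m_i$ bound disks if $L$ is a handlebody. So $\Psi = \bE \Phi$, where $\Phi$ is monic and lies in $M_g$. By Lemma \ref{slide}, and since $h(m_i) = 0$, we have $(m_i - \bigcirc)\Phi_\beta = 0$ for all $i$ and $\beta$.

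The $m_i$ form a basis of $\ker h$, so surfaces $D_i$ bounding them form a basis of $H_2(L,\Sigma)$. Thus for each $\beta \ne 0$, some $\beta \cdot D_i$ is nonzero. In the linking skein, $m_i - \bigcirc$ acts in degree $\beta$ by $q^{\pm \beta \cdot D_i} - 1$, so $\Phi_\beta$ vanishes there. This proves (2). If $L$ is a handlebody, we take the $D_i$ to be disks, and Lemma \ref{meridian} gives $\Phi_\beta = 0$. Hence $\Phi = 1$.

Conversely, if the $m_i$ bound disks, then $\bB_i \cdot 1 = 0$ for all $i$. For normalized weights, $\bE \cdot 1$ is then a solution by (1).
\end{proof}

\section{Handlebodies from trees}

It remains to determine which pairs $(\Gamma, h)$ admit reductions, and which handlebodies result.

\subsection{Adapted trees}

Let $T$ be a trivalent tree whose leaves are labelled bijectively by the faces of $\Gamma$. It has $g+1$ trivalent vertices, which we call \emph{nodes}, and $g$ internal edges. Three distinct leaves have a \emph{median}, the node where the geodesics between them meet.

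\begin{definition}
We say $T$ is \emph{adapted} to $\Gamma$ if the three faces at each vertex $v$ of $\Gamma$ are distinct, and their medians $\mu(v)$ exhaust the nodes of $T$.
\end{definition}

\begin{lemma}\label{two to one}
If $T$ is adapted, each node is $\mu(v)$ for exactly two vertices $v$.
\end{lemma}
\begin{proof}
A node $w$ divides the faces into three classes. Consider the edges of $\Gamma$ which separate the first class from the second. They form a $1$-manifold whose endpoints are the vertices with median $w$. So there is an even number of these vertices, hence at least two. But $\Gamma$ has only twice as many vertices as $T$ has nodes.
\end{proof}

Let $Q_T$ be the following directed graph. Its vertices are the nodes of $T$, together with two vertices $p_F^\pm$ for each leaf $F$. It has an arrow for each edge of $T$ in each direction. The arrow leaving a leaf $F$ starts at $p_F^+$, and the arrow entering $F$ ends at $p_F^-$. We write $\langle x, y \rangle$ for the directed path in $Q_T$ along the geodesic from $x$ to $y$. The two arrows over an internal edge $c$ form a cycle $\gamma_c$, and these cycles are a basis of $H_1(Q_T)$. We think of $\gamma_c$ as the length of $c$.

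For adapted $T$, we define a map $\varphi_T: \Sigma \to Q_T$. The arcs of the face operators, drawn straight, cut $\Sigma$ into quadrilaterals, two over each edge of $\Gamma$. For a corner $v$ of $F$, send the half-arc from $p_F^+$ to $v$ to $\langle F, \mu(v) \rangle$, and the half-arc from $v$ to $p_F^-$ to $\langle \mu(v), F \rangle$.

Let $e$ separate $F$ from $G$, and run counterclockwise around $F$ from $v$ to $v'$. One quadrilateral over $e$ is bounded by the two paths from $p_F^+$ to $p_G^-$ through $v$ and $v'$. Both are sent to $\langle F, G \rangle$, because $\mu(v)$ and $\mu(v')$ lie on the geodesic from $F$ to $G$. The other quadrilateral is similar. So the map extends over $\Sigma$, uniquely up to homotopy since $Q_T$ is aspherical. The induced map $h_T$ on first homology satisfies
\begin{equation}\label{distance}
h_T(e) = \text{the signed distance from $\mu(v)$ to $\mu(v')$ along the geodesic from $F$ to $G$.}
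\end{equation}
We order $H_1(Q_T)$ so that all $\gamma_c$ are positive. By \eqref{distance}, the signs of the $h_T(e)$ do not depend on which such order is used.

\begin{lemma}\label{tree moves}
Let $T$ be adapted to $\Gamma$.
\begin{enumerate}
\item Let $\Gamma \to \Gamma'$ be a flip which is a move for $h_T$. Then $T$ is adapted to $\Gamma'$, and the two graphs give homotopic maps $\varphi_T$.
\item Let $\Gamma \to \Gamma'$ delete a bigon $B$. Form $T'$ by removing the leaf $B$ and erasing the adjacent node. Then $T'$ is adapted to $\Gamma'$, and $\varphi_T(m)$ is null-homotopic. Away from the scars, $\varphi_T$ is homotopic to $\iota \circ \varphi_{T'}$, where $\iota: Q_{T'} \to Q_T$ sends each $\langle x,y \rangle$ to $\langle x,y\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we treat the positive flip; the negative one is its mirror image. Use the notation of Figure \ref{Fig:flip}, and put $x = \mu(v)$ and $y = \mu(v')$. By \eqref{distance}, the geodesic from $N$ to $S$ passes first $x$, where $W$ branches off, and then $y \neq x$, where $E$ branches off. In particular $W \ne E$. After the flip, the faces at $v$ are $N, W, E$, and those at $v'$ are $S, W, E$. Their medians are still $x$ and $y$. So $\mu$ is unchanged, and $T$ is adapted to $\Gamma'$.

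The only new arcs are that of $W$ through $v'$ and that of $E$ through $v$. The first runs from $p_W^+$ to $v$, follows $[e]$ to $v'$ and back to $v$, and continues to $p_W^-$. The old map sends its two halves to
$$\langle W, x\rangle \langle x, y \rangle = \langle W, y \rangle \qquad \text{and} \qquad \langle y, x \rangle \langle x, W \rangle = \langle y, W \rangle,$$
as does the new map. The second arc is symmetric. So the maps agree up to homotopy on the new $1$-skeleton, hence on $\Sigma$.

For (2), let $w$ be the node adjacent to the leaf $B$. A vertex with median $w$ must be a corner of $B$. By Lemma \ref{two to one}, $\mu^{-1}(w)$ consists of the two corners of $B$. The other vertices have the same medians in $T'$ as in $T$, so $T'$ is adapted. The two arcs of $B$ have the same image, so $\varphi_T(m)$ is null-homotopic. Thus $\varphi_T$, restricted to the complement of $\pi^{-1}(U)$, extends over the scars to a map on $\Sigma'$. This map agrees with $\iota \circ \varphi_{T'}$ on all arcs of $\Gamma'$, so the two are homotopic.
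\end{proof}

\begin{construction}\label{construction}
Let $T$ be adapted to $\Gamma$. There is a reduction of $(\Gamma, h_T)$, the same for all orders making the $\gamma_c$ positive, with the following properties.
\begin{enumerate}
\item It has $N \le 3g$ flips. The corresponding product has the form
$$\bE_T = \bE(k_1, u_1)^{\pm1} \cdots \bE(k_N, u_N)^{\pm1},$$
where each $h_T(k_i)$ is a nonempty sum of classes $\gamma_c$, and each $u_i$ is a Laurent monomial in $-a$ and the weights.
\item Let $L_T$ be the handlebody in which $m_1, \ldots, m_g$ bound disks. Then $\varphi_T$ induces an isomorphism $H_1(L_T) \cong H_1(Q_T)$, and $L_T$ depends only on $\Gamma$ and $T$.
\item The normalized weights form a single orbit $\Xi_T$ under rescaling. It contains weights with values in $(-a)^\Z$.
\end{enumerate}
\end{construction}
\begin{proof}
We use induction on $g$. In genus zero, adaptedness forces $\Gamma$ to be the theta graph, and there is nothing to do.

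Let $g \ge 1$. The $g+3$ faces have $6g+6$ sides in total, so some face $B$ has at most five. Let $w$ be the node adjacent to the leaf $B$. Exactly two corners of $B$ have median $w$. If $B$ has other corners, then some edge of $B$ has exactly one endpoint with median $w$. By \eqref{distance}, $h_T$ is nonzero on this edge, so we may flip it. By Lemma \ref{tree moves}, we can continue, and after at most three flips $B$ is a bigon. Delete it, and apply the construction to $(\Gamma', T')$. The map $\iota$ sends each basis cycle to a basis cycle or to a sum of two. So the moves for $h_{T'}$ are moves for $h_T$, and (1) follows.

The group $H_1(Q_T)$ is generated by the image of $\iota$ together with the distance from $w$ to any other node. In the notation of Definition \ref{deletion}, $\pm h_T(f)$ is such a distance. So $h_T$ is onto, by induction.

By Lemma \ref{tree moves}, $\varphi_T$ kills every $m_i$. It therefore induces a homomorphism $\pi_1(L_T) \to \pi_1(Q_T)$ of free groups of rank $g$. This is onto on homology, hence an isomorphism there. Its image is consequently free of rank $g$, so the homomorphism is injective, free groups being Hopfian. Thus a simple closed curve bounds a disk in $L_T$ exactly when $\varphi_T$ kills it. This proves (2).

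For (3), a flip transforms the weights and the classes $h_T(e)$ by the same rule. It therefore gives a bijection on weights which commutes with rescaling. Before a deletion, normalized weights amount to normalized weights on $\Gamma'$ together with a free choice of $\xi(f)$. Now use \eqref{splitting} and induction. Choosing $\xi(f) = 1$ at each deletion gives weights in $(-a)^\Z$.
\end{proof}

From now on we regard the $\gamma_c$ as a basis of $H_1(L_T)$, and write
$$\sigma_T = \{ \lambda \in H^1(L_T, \R) : \lambda(\gamma_c) > 0 \text{ for all } c \}.$$

\subsection{Every reduction comes from a tree}

Let $h: H_1(\Sigma) \to H$ be a surjection onto an ordered group, with Lagrangian kernel. A \emph{tree for $h$} is an adapted tree $T$, together with an isomorphism $H_1(Q_T) \cong H$ under which $h_T = h$ and all $\gamma_c$ are positive.

\begin{lemma}\label{unique tree}
If $(\Gamma, h)$ admits a reduction, there is exactly one tree for $h$. Moves which are flips do not change it.
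\end{lemma}
\begin{proof}
The theta graph has exactly one tree. So it suffices to show that each move induces a bijection on trees. For flips this follows from Lemma \ref{tree moves}(1), since the inverse of such a move is again a move.

Consider a deletion, with the notation of Definition \ref{deletion}. A tree $T$ for $h$ gives a tree $T'$ for $h': H_1(\Sigma') \to H'$, by Lemma \ref{tree moves}(2) and the surjectivity of $h_{T'}$.

Conversely, let $T'$ be a tree for $h'$. In any $T$ giving rise to it, the node $w$ adjacent to $B$ is the median of $B, F, G$. By \eqref{distance}, it must lie on the geodesic from $F$ to $G$ at signed distance $h(f)$ from $\mu(v)$. The nodes of $T'$ on this geodesic lie at distances in $H'$, while $h(f) \notin H'$ by \eqref{splitting}. Since $H$ is totally ordered, $h(f)$ falls strictly between two consecutive nodes, or before the first, or after the last. So there is exactly one edge of $T'$ on which $w$ can be placed with all lengths positive, and the lengths are determined.

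The resulting $T$ is adapted to $\Gamma$, since both corners of $B$ have median $w$. Its lengths form a basis of $H$, by \eqref{splitting}. The maps $h_T$ and $h$ agree on $m^\perp$ by Lemma \ref{tree moves}(2), and on $[f]$ by construction. Hence they are equal.
\end{proof}

\section{Solutions and curve counts}

\begin{theorem}\label{main theorem}
Let $\Gamma$ be a connected cubic planar graph of genus $g$, with weights $\xi$. Let $L$ be any handlebody with boundary $\Lambda_\Gamma$, and fix any order on $H_1(L)$. The following are equivalent:
\begin{enumerate}
\item The face equations have a solution $\Psi = 1 + \cdots \in \widehat{Sk}(L)$.
\item There is a tree $T$ adapted to $\Gamma$ such that $L = L_T$, all $\gamma_c$ are positive, and $\xi \in \Xi_T$.
\end{enumerate}
In this case both $T$ and $\Psi$ are unique, and
$$\Psi = \bE_T \cdot 1 = \bE(k_1, u_1)^{\pm1} \cdots \bE(k_N, u_N)^{\pm1} \cdot 1, \qquad N \le 3g.$$

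If $L$ is only a homology handlebody and $\Psi$ is a solution, then there is still a unique tree $T$ for $h$, we have $\xi \in \Xi_T$, and the same formula holds in the linking skein.
\end{theorem}
\begin{proof}
Suppose $\Psi$ is a solution. By Corollary \ref{reduction exists} and Lemma \ref{unique tree}, there is a unique tree $T$ for $h$. Construction \ref{construction} then gives a reduction of $(\Gamma,h)$, to which we apply Proposition \ref{normal form}. It shows that $\xi \in \Xi_T$, and that $\Psi = \bE_T \cdot 1$ in the linking skein. If $L$ is a handlebody, it shows moreover that $L = L_T$, and that the formula holds in $\widehat{Sk}(L)$.

Conversely, a tree as in (2) is a tree for $h$, and $\bE_T \cdot 1$ is a solution by Proposition \ref{normal form}(3).
\end{proof}

In particular, $\Xi_T$ and $\bE_T \cdot 1$ do not depend on the choices made in Construction \ref{construction}. The solution is supported in the monoid generated by the $\gamma_c$, so it lies in the completion along any $\lambda \in \sigma_T$.

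\begin{remark}
For handlebodies, the theorem remains true if each $\overline{Sk}_\beta$ is replaced by $Sk_\beta \otimes \Q(a, q^{1/2})$, so that there are finitely many links in each degree as in \cite{SS2, HSZ}. Only Lemmas \ref{leading term} and \ref{meridian} are affected. The first carries over because the skein of a handlebody is free \cite{Prz-H}, so that the relation among lowest terms already holds in $Sk(L)$. The second follows from \cite[Corollary 8.3]{SS2}, which says that the kernel of $m - \bigcirc$ is spanned by links disjoint from $D$.
\end{remark}

We now combine the theorem with Theorem \ref{input}, using any order which refines the area class.

\begin{corollary}\label{curve counts}
Let $L \subset \C^3$ be a Lagrangian filling of $\Lambda_\Gamma$ which is a handlebody. Then there is an adapted tree $T$ such that $L = L_T$, the area class lies in the closure of $\sigma_T$, and $\Psi_L = \bE_T \cdot 1$. Consequently:
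\begin{enumerate}
\item There are at most $(2g+1)!!$ such fillings, up to diffeomorphism relative to the boundary.
\item Up to rescaling, $\Psi_L$ depends only on the topological filling and its area class.
\item In each homology class, $\Psi_L$ is a finite combination of links with coefficients in $\Q(q^{1/2})[a^{\pm1}]$.
\end{enumerate}
\end{corollary}
\begin{proof}
For an order refining $\lambda$, the inequality $\gamma_c > 0$ implies $\lambda(\gamma_c) \ge 0$. There are $(2g+1)!!$ trivalent trees with $g+3$ labelled leaves. The rest is read off from Theorem \ref{main theorem} and Construction \ref{construction}.
\end{proof}

\begin{corollary}\label{counts transform}
Let $L$ be as in Corollary \ref{curve counts}, with area class $\lambda$. Let $e$ be an edge with $\lambda(e) \ne 0$, and let $\Gamma'$ be the flip at $e$ with the sign of $\lambda(e)$. Suppose $L'$ is a Lagrangian filling of $\Lambda_{\Gamma'}$, and that the identification of boundaries extends to a diffeomorphism $L \cong L'$ matching the area classes. Then, after rescaling $\Psi_{L'}$,
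$$\Psi_L = \bE_e\, \Psi_{L'}.$$
\end{corollary}
\begin{proof}
Both $\bE_e^{-1}\Psi_L$ and $\Psi_{L'}$ solve face equations for $\Gamma'$, for the same handlebody and order. By Theorem \ref{main theorem}, their weights lie in the same orbit $\Xi_T$. Rescale so that the weights agree, and use uniqueness.
\end{proof}

For the last consequence, choose a Lagrangian complement to $\ker h$ in $H_1(\Sigma)$. This identifies $Lk(L)$ with the polynomial representation of the quantum torus of $H_1(\Sigma)$ \cite[Section 2]{SS1}, with basis $x^d$ for $d \in H$. Write $(y;q)_\infty = \exp(-\sum_{n \ge 1} y^n / n(1-q^n))$. The following was shown in \cite{SSZ} for the series obtained by admissible mutation from the necklace. Given Theorem \ref{main theorem}, their argument applies in general.

\begin{corollary}\label{integrality}
Let $L \subset \C^3$ be a Lagrangian filling of $\Lambda_\Gamma$ which is a homology handlebody. Identify $H = \Z^g$ using the basis $\gamma_c$. After rescaling,
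$$\Psi_L|_{Lk} = \prod_{d \in \mathbb{N}^g \setminus 0} \ \prod_{j \in \Z} \big( (-q^{1/2})^j x^d ; q \big)_\infty^{\, n_{d,j}},$$
where the $n_{d,j}$ are integers, and for each $d$ only finitely many are nonzero.
\end{corollary}
\begin{proof}
Call a series of this form, in any number of variables, admissible. By \cite[Theorem 9]{KS}, admissibility is preserved by the substitution $x^d \mapsto q^{b(d,d)/2} x^d$ for any integral symmetric bilinear form $b$. (The variable $q^{1/2}$ of that article is our $-q^{1/2}$.)

Rescale so that the weights are powers of $-a$. In the linking skein, $P_n(k)$ becomes $k^n$, so each factor of $\bE_T$ becomes $((-q^{1/2})^j k; q)_\infty^{\pm1}$ for some $j$. Let $k$ have class $(\alpha, \alpha') \in H \oplus \ker h$. Then $\alpha \in \mathbb{N}^g \setminus 0$, and
$$k^n x^d = q^{\pm (n^2\, \alpha \cdot \alpha' + 2n\, d \cdot \alpha')/2}\, x^{d + n\alpha},$$
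with a sign fixed by the orientations. So the factor acts in three steps: multiply by $((-q^{1/2})^j x_0; q)_\infty^{\pm1}$ in a new variable $x_0$, twist by an integral symmetric form, and set $x_0 = x^\alpha$. Each step preserves admissibility.
\end{proof}

\section{Beyond the necklace}\label{sec: examples}

For the tetrahedron graph, all three trees with four leaves are adapted. By \eqref{distance}, each $L_T$ contracts the curves of one pair of opposite edges, and the solution is a single dilogarithm. These are the three Harvey--Lawson fillings, with the count found in \cite{unknot}. Corollary \ref{curve counts} says that no other slope can bound a Lagrangian solid torus.

Recall that a trivalent tree is a \emph{caterpillar} if all its nodes lie on one geodesic.

\begin{proposition}
Let $T$ be adapted to $\Gamma$, and let $\lambda \in \sigma_T$. Suppose $\Gamma$ can be turned into the necklace graph by flips at edges $e$ with $\lambda(e) \neq 0$, each taken with the sign of $\lambda(e)$. Then $T$ is a caterpillar. On the other hand, every trivalent tree is adapted to some cubic planar graph.
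\end{proposition}
\begin{proof}
The flips are moves for any order refining $\lambda$. So $T$ is adapted to the necklace, by Lemma \ref{tree moves}. Every vertex of the necklace lies on both of its two large faces. Hence every median lies on the geodesic between them.

For the second statement, suppose $T$ is obtained by attaching a leaf to an edge $c$ of a tree $T'$. By induction, starting from the theta graph, $T'$ is adapted to some $\Gamma'$. Since the dual graph is connected, some edge of $\Gamma'$ separates two faces on opposite sides of $c$. Inserting a bigon in that edge gives a graph to which $T$ is adapted.
\end{proof}

Read backwards, such sequences of flips include the composable sequences of \cite{SS2}, and hence the admissible sequences of \cite{SSZ, HSZ}. So for $\lambda \in \sigma_T$, the earlier results apply only when $T$ is a caterpillar. Other trees occur in every genus $g \ge 3$.

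For an example, let $\Gamma$ be the cube. Group its faces into the three adjacent pairs
$$\{\text{front}, \text{right}\}, \qquad \{\text{left}, \text{top}\}, \qquad \{\text{bottom}, \text{back}\}.$$
Join each pair to a node, and join these three nodes to a central node. Each outer node is the median at both ends of the edge between its pair of faces. The central node is the median at the corner where front, left and bottom meet. So this tree $T$ is adapted, and it is not a caterpillar.

Two flips turn a face of the cube into a bigon. In genus two and one, counting sides gives a face with at most three, so one flip suffices at each stage. Thus for $\lambda \in \sigma_T$, the face equations of the cube on $L_T$ have a unique solution, a product of at most four skein dilogarithms, although no composable sequence connects $(L_T, \lambda)$ to the necklace.

\begin{thebibliography}{99}

\bibitem{Bullock} D. Bullock, \emph{Rings of $SL_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).

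\bibitem{CZ} R. Casals and E. Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).

\bibitem{ELPS} T. Ekholm, P. Longhi, S. Park and V. Shende, \emph{Skein traces from curve counting}, arXiv:2510.19041.

\bibitem{SOB} T. Ekholm and V. Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{unknot} T. Ekholm and V. Shende, \emph{Skein recursion for holomorphic curves and invariants of the unknot}, arXiv:2012.15366.

\bibitem{bare} T. Ekholm and V. Shende, \emph{Counting bare curves}, preprint (2024).

\bibitem{GZ} P. Gilmer and J. Zhong, \emph{The Homflypt skein module of a connected sum of $3$-manifolds}, Algebr. Geom. Topol. 1 (2001), 605--625.

\bibitem{Hu} M. Hu, \emph{A proof of the pentagon relation for skeins}, arXiv:2401.10817.

\bibitem{HSZ} M. Hu, G. Schrader and E. Zaslow, \emph{Skeins, clusters and wavefunctions}, arXiv:2312.10186.

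\bibitem{HS} M. Hu and V. Shende, \emph{Skein-valued mirror curves for toric CY3 strips}, arXiv:2512.07762.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, arXiv:1006.2706.

\bibitem{Morton} H. Morton, \emph{Skein theory and the Murphy operators}, arXiv:math/0102098.

\bibitem{Nakamura} L. Nakamura, \emph{Recursion relations and BPS-expansions in the HOMFLY-PT skein of the solid torus}, arXiv:2401.10730.

\bibitem{Parker} B. Parker, \emph{Orientations for skein-valued curve counting}, arXiv:2610.41233.

\bibitem{Prz-K} J. Przytycki, \emph{Skein modules of $3$-manifolds}, Bull. Polish Acad. Sci. Math. 39 (1991).

\bibitem{Prz-H} J. Przytycki, \emph{Skein module of links in a handlebody}, in Topology '90, de Gruyter (1992).

\bibitem{Prz-q} J. Przytycki, \emph{A $q$-analogue of the first homology group of a $3$-manifold}, Contemp. Math. 214 (1998).

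\bibitem{RS} D. Rutherford and M. Sullivan, \emph{Skein relations for invariants of Legendrian surfaces}, arXiv:2608.15959.

\bibitem{Scharitzer} M. Scharitzer, \emph{A skein-valued lift of the unidirectional $A_n$-quiver $q$-dilogarithm relations}, arXiv:2410.17773.

\bibitem{SS1} M. Scharitzer and V. Shende, \emph{Quantum mirrors of cubic planar graph Legendrians}, arXiv:2304.01872.

\bibitem{SS2} M. Scharitzer and V. Shende, \emph{Skein valued cluster transformation in enumerative geometry of Legendrian mutation}, arXiv:2312.10625.

\bibitem{SSZ} G. Schrader, L. Shen and E. Zaslow, \emph{The chromatic Lagrangian: wavefunctions and open Gromov--Witten conjectures}, arXiv:2302.00159.

\bibitem{SpSt} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004).

\bibitem{TZ} D. Treumann and E. Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, arXiv:1609.04892.

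\end{thebibliography}

\end{document}
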